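# A Hille–Yosida theorem for non-autonomous parabolic equations and applications to stochastic evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation
$$dU(t)=(A(t)U(t)+F(t,U(t)))\,dt+B(t,U(t))\,dW_H(t)$$
on a Banach space, where the operators $A(t)$ are uniformly sectorial and have time dependent domains. We give conditions on the resolvents which are necessary and sufficient for $(A(t))$ to generate a parabolic evolution family. By this we mean a family which has forward and backward smoothing of total order larger than one and is tangent to the frozen semigroups.

The conditions are implied by those of Sobolevskiĭ–Tanabe, Kato–Tanabe, Acquistapace–Terreni, Yagi and Amann. In particular, the differentiability assumed by Kato and Tanabe can be replaced by Hölder continuity of any order larger than $1/2$, and the order $1/2$ is not sufficient.

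Under the same conditions we obtain existence, uniqueness and regularity for the stochastic equation in UMD spaces with type 2. For Hilbert spaces we also prove a maximal regularity estimate. The results are applied to parabolic systems whose boundary conditions or spatial domains move in a Hölder continuous way.

## 1. Introduction

Let $E$ be a Banach space and let $W_H$ be a cylindrical Brownian motion on a separable Hilbert space $H$. We are interested in the problem
$$dU(t)=(A(t)U(t)+F(t,U(t)))\,dt+B(t,U(t))\,dW_H(t),\qquad U(0)=u_0,\tag{SE}$$
where the domains $D(A(t))$ vary with $t$. The semigroup approach to (SE) requires an evolution family $P(t,s)$ with parabolic smoothing for
$$u'(t)=A(t)u(t),\quad t>s,\qquad u(s)=x.\tag{CP}$$

Veraar [Ve] developed a theory of (SE) under the conditions of Acquistapace and Terreni. These conditions also underlie the extrapolation results for variable domains in [LV]. For constant domains much rougher time dependence can be treated by maximal regularity [PV].

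For (CP) several sufficient conditions are known. Sobolevskiĭ and Tanabe treated constant domains (see [Ta]). Kato and Tanabe [KT] allowed variable domains, but required $t\mapsto A(t)^{-1}$ to have a Hölder continuous derivative. Acquistapace and Terreni [AT], Amann [Am1, Am2] and Yagi [Ya] need only Hölder continuity, but their conditions force some interpolation spaces to be constant in time. Well-posedness can also be characterized through evolution semigroups on spaces of $E$-valued functions [Ni], but this does not give a condition on the resolvents of the $A(t)$. The lack of a counterpart to the Hille–Yosida theory is discussed in [Sch].

In this paper we prove such a counterpart for parabolic problems. We take $t\in\mathbb R$. A family given on $[0,T]$ is extended by $A(0)$ and $A(T)$, which preserves all the hypotheses below. Our standing assumption is the following.

**(S)** There are $M\ge1$ and $\phi\in(\pi/2,\pi)$ such that $\|R(\lambda,A(t))\|\le M/(1+|\lambda|)$ for all $t$ and all $\lambda\in\{0\}\cup\{|\arg\lambda|\le\phi\}$. For $\lambda>0$ and $x\in E$, the function $t\mapsto R(\lambda,A(t))x$ is strongly measurable.

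As usual, invertibility can be arranged by a shift. The operators need not be densely defined. They may even be multivalued [FY], since we only use the resolvent identity. For $h>0$ put
$$J_t(h)=(I-hA(t))^{-1},\qquad Q_t(h)=I-J_t(h).$$
Given $\alpha,\beta\in(0,1]$, consider the following conditions. The first two are required for $0\le t-s\le h\le\sigma\le1$.

**(R1)** $\ \|Q_t(h)J_s(\sigma)\|\le L(h/\sigma)^\alpha$.

**(R2)** $\ \|J_t(\sigma)Q_s(h)\|\le L(h/\sigma)^\beta$.

**(R3)** $\ \omega(h):=\sup_{|t-s|\le h}\|J_t(h)-J_s(h)\|\to0$ as $h\downarrow0$.

We say that **(R)** holds if these three conditions hold with $\alpha+\beta>1$.

An *evolution family* is a family of bounded operators $(P(t,s))_{s\le t}$, uniformly bounded for $t-s\le1$, such that $P(s,s)=I$ and $P(t,r)P(r,s)=P(t,s)$ for $s\le r\le t$.

**Definition 1.1.** Let $a,b\in(0,1)$. An evolution family is *parabolic of type $(a,b)$* for $(A(t))$ if for $0<h\le t-s\le1$,
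$$\|P(t+h,s)-P(t,s)\|+\|Q_t(h)P(t,s)\|\le C\Big(\frac h{t-s}\Big)^a,\tag{P1}$$
$$\|P(t,s-h)-P(t,s)\|+\|P(t,s)Q_s(h)\|\le C\Big(\frac h{t-s}\Big)^b,\tag{P2}$$
and if, as $\tau\downarrow0$,
$$\omega_P(\tau):=\sup\{\|P(t,s)-e^{(t-s)A(r)}\|:\ s\le r\le t,\ 0<t-s\le\tau\}\to0.\tag{P3}$$

Condition (P1) is a fractional form of the classical bound $\|\partial_tP(t,s)\|=\|A(t)P(t,s)\|\le C/(t-s)$, and (P2) is its dual.

Let $P_h$ be the evolution family generated by the bounded Yosida approximations $A_h(t)=-h^{-1}Q_t(h)$. Variational solutions are defined in Section 2.3, and they include the classical solutions. Our main result reads as follows.

**Theorem 1.2.** *Let $E$ be a Banach space and assume (S). The following assertions are equivalent:*

1. *For some $a,b$ with $a+b>1$ there is a parabolic evolution family $P$ of type $(a,b)$ whose orbits $P(\cdot,s)x$ are variational solutions of order $a$ of $u'=A(t)u$.*
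2. *Condition (R) holds.*

*In this case $P$ is unique, and it is of type $(a,b)$ for all $a<\alpha$ and $b<\beta$. Every classical solution of (CP), and every variational solution of order $a>1-\beta$, equals $P(\cdot,s)x$. For $0<\delta<\alpha+\beta-1$,*
$$\|P(t,s)-P_h(t,s)\|\le C\Big(\frac h{t-s}\Big)^\delta,\qquad 0<h\le t-s\le1.\tag{1.1}$$
*If the $A(t)$ are densely defined, then $P$ is strongly continuous.*

Two special cases are easy to check.

**Corollary 1.3.** *Assume (S), and let $\mu\in(0,1]$ and $\nu,\rho\in[0,1]$. Each of the following conditions implies (R).*

1. *$\mu+\nu+\rho>1$, and for $\sigma,\kappa\in(0,1]$,*
$$\|Q_t(\sigma)(A(t)^{-1}-A(s)^{-1})Q_s(\kappa)\|\le L|t-s|^\mu\sigma^\nu\kappa^\rho .$$
*Here $\alpha=\min\{1,\mu+\nu\}$ and $\beta=\min\{1,\mu+\rho\}$.*
2. *$\mu>\frac12$, $\mu+\rho>1$, and for $\lambda\ge1$,*
$$\|R(\lambda,A(t))-R(\lambda,A(s))\|\le L|t-s|^\mu\lambda^{-\rho}.$$
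*Here $\alpha=\beta=\mu$.*

The Acquistapace–Terreni condition used in [Ve] is
$$\|A(t)R(\lambda,A(t))(A(t)^{-1}-A(s)^{-1})\|\le L|t-s|^\mu(1+|\lambda|)^{-\nu},\qquad \mu+\nu>1.\tag{AT2}$$
It contains the conditions of Sobolevskiĭ–Tanabe and Yagi, and it implies (1) with $\rho=0$. Amann's setting of constant interpolation and extrapolation spaces gives (1) with $\nu+\rho=1$.

Kato and Tanabe assume $\|\partial_tR(\lambda,A(t))\|\le L|\lambda|^{-\rho}$ with $\rho>0$, together with $A(\cdot)^{-1}\in C^{1+\varepsilon}$. Part (2) lowers the required time regularity from $C^{1+\varepsilon}$ to $C^{1/2+\varepsilon}$.

The thresholds are sharp. In Example 7.3 we show that (CP) may have no solution when $\alpha+\beta=1$, when $\mu=\frac12$ in (2), or when $\mu+\nu=1$ in (AT2).

Theorem 1.2 characterizes parabolic generation in the sense of Definition 1.1, not well-posedness in general. It does not contain the results for measurable or continuous time dependence which rest on forms or on maximal regularity, such as [PS, Py]. Nor does it assert that the orbits are classical solutions.

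The estimates it provides are the ones needed for (SE). Let $E$ be a UMD space with type 2 and let $F,B$ be Lipschitz. Theorem 6.1 shows that under (R) there is a unique mild solution, and that $U-P(\cdot,0)u_0$ has every order of space-time regularity below $\min\{\alpha,\frac12\}$ if $u_0$ has all moments. Theorem 5.3 extends the maximal regularity estimate of [Ve] to (R) with $\alpha>\frac12$.

Our model problem is a second order system whose Dirichlet boundary part, or whose spatial domain, moves with Hölder exponent $\gamma>\frac12$. For earlier work on moving boundary parts see Savaré [Sa], and for stochastic heat equations on moving domains see [RZ].

Yosida approximations are a classical tool for (CP), see for instance [Ya]. The new step is a uniform estimate for them which does not use a Volterra equation. We differentiate $P_h$ with respect to $h$ and estimate $P_h$ and its adjoint together, by induction on $(t-s)/h$. The comparison with a frozen problem at each scale is in the spirit of Campanato's approach to Schauder estimates. The condition $\alpha+\beta>1$ plays the same role as in Young's integral [Yo].

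Section 2 collects the preliminaries. Sufficiency in Theorem 1.2 is proved in Section 3 and necessity in Section 4. Sections 5 and 6 treat convolutions and (SE). Corollary 1.3, the model problem and the counterexamples are in Section 7.

## 2. Preliminaries

We assume (S) throughout. Real spaces are complexified where needed. Constants implied by $\lesssim$ depend only on the constants in the hypotheses and on the exponents. From Theorem 3.2 on they may also depend on $\omega$ and on a time horizon $T$.

### 2.1. Resolvents and Yosida approximations

We omit $t$ in this subsection. By (S), $\|J(\sigma)\|\le M/(1+\sigma)$. The resolvent identity gives
$$\kappa Q(\sigma)J(\kappa)=\sigma J(\sigma)Q(\kappa),\qquad Q(\sigma)=\big(\tfrac\sigma\kappa J(\sigma)+Q(\sigma)\big)Q(\kappa).\tag{2.1}$$
Hence
$$\|Q(\sigma)J(\kappa)\|\lesssim\min\{1,\sigma/\kappa\},\qquad\|Q(\sigma)x\|\lesssim\max\{1,\sigma/\kappa\}\|Q(\kappa)x\|.\tag{2.2}$$
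It also gives
$$J(\sigma)-J(2\sigma)=\tfrac12J(\sigma)Q(2\sigma),\qquad\sigma Q'(\sigma)=J(\sigma)Q(\sigma),\qquad A_h-A_k=(h-k)A_hA_k.\tag{2.3}$$

The formula
$$R(\lambda,A_k)=\frac k{1+k\lambda}+\frac1{(1+k\lambda)^2}R\Big(\frac\lambda{1+k\lambda},A\Big)$$
shows that $\|R(\lambda,A_k)\|\lesssim1/|\lambda|$ on the sector, and that $R(\lambda,A_k)\to R(\lambda,A)$ as $k\downarrow0$. By the Dunford integral, $\|(\tau A_k)^je^{\tau A_k}\|\lesssim1$ for $j=0,1,2$, and $e^{\tau A_k}\to e^{\tau A}$ in norm for $\tau>0$. Since $\partial_ke^{\tau A_k}=\tau A_k^2e^{\tau A_k}$ and $\|A_kJ(\kappa)\|\lesssim1/\kappa$, we obtain
$$\|e^{\tau A_k}-e^{\tau A}\|\lesssim k/\tau,\qquad\|(I-e^{\tau A})J(\kappa)\|\lesssim\tau/\kappa.\tag{2.4}$$
For $k\le\sigma\le\tau$, (2.2) yields $\|Q(\sigma)e^{\tau A_k}\|\lesssim\sigma\|A_ke^{\tau A_k}\|\lesssim\sigma/\tau$. Splitting $y=Q(\tau)y+J(\tau)y$ and using (2.1) we find
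$$\|Q(\sigma)e^{\tau A_k}y\|\lesssim(\sigma/\tau)\|Q(\tau)y\|,\qquad k\le\sigma\le\tau.\tag{2.5}$$

### 2.2. Interpolation norms

For $a\in(0,1)$ and $k>0$ let
$$\|x\|_{a,t,k}=\sup_{\sigma\ge k}\sigma^{-a}\|Q_t(\sigma)x\|,\qquad\|x\|_{a,t}=\sup_{\sigma>0}\sigma^{-a}\|Q_t(\sigma)x\|.$$
The space $E^t_a=\{x:\|x\|_{a,t}<\infty\}$ is the real interpolation space $(E,D(A(t)))_{a,\infty}$. On $E^*$ we use the same notation with $Q_t(\sigma)^*$. For $0<k\le k'$, (2.2) gives
$$\begin{gathered}\|x\|_{a,t,k'}\le\|x\|_{a,t,k}\lesssim(k'/k)^a\|x\|_{a,t,k'},\\ \|x\|_{a,t,k}+\|J_t(k)x\|_{a,t}\lesssim k^{-a}\|x\|,\qquad\|x\|\lesssim(1+k)^a\|x\|_{a,t,k}.\end{gathered}\tag{2.6}$$
Summing two geometric series, we have for $0<a<p$ and $c_1,c_2,k,\kappa>0$,
$$\sum_{j\in\mathbb Z}\min\Big\{c_1,c_2\Big(\frac k{2^j\kappa}\Big)^p\Big\}(2^j\kappa)^a\lesssim c_1^{1-a/p}c_2^{a/p}k^a.\tag{2.7}$$

**Lemma 2.1.** *Let $0<a<p\le1$ and $c_1\le c_2$. If $\|Y\|\le c_1$ and $\|YJ_s(\sigma)\|\le c_2(k/\sigma)^p$ for all $\sigma\ge k$, then*
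$$\|Yx\|\lesssim c_1^{1-a/p}c_2^{a/p}k^a\|x\|_{a,s,k}.$$

*Proof.* By (2.3), $x=Q_s(k)x+\frac12\sum_{j\ge0}J_s(2^jk)Q_s(2^{j+1}k)x$. Apply $Y$ and use (2.7). ∎

**Lemma 2.2.** *Assume (R1), and let $0<a<\alpha$ and $\vartheta=1-a/\alpha$. For $0\le t-s\le\tau$ and $0<k\le\tau$,*
$$\|Q_t(\tau)x\|\lesssim\tau^a\|x\|_{a,s,\tau},\qquad\|(J_t(k)-J_s(k))x\|\lesssim\Big(\frac{\tau\omega(k)}k\Big)^\vartheta\tau^a\|x\|_{a,s,\tau}.$$

*Proof.* With a larger constant, (R1) holds without the restriction $\sigma\le1$. For $h\le1<\sigma$ this follows from $J(\sigma)=J(1)(\sigma^{-1}+(1-\sigma^{-1})J(\sigma))$. For $h>1$ it follows from $\|J(\sigma)\|\le M/\sigma$.

The first estimate is now Lemma 2.1 for $Y=Q_t(\tau)$. For the second, let $Y=J_t(k)-J_s(k)=Q_s(k)-Q_t(k)$. Subdividing $[s,t]$ gives $\|Y\|\le\min\{2M,2\tau\omega(k)/k\}$. By (2.2) and (R1), $\|YJ_s(\sigma)\|\lesssim(\tau/\sigma)^\alpha$ for $\sigma\ge\tau$. Apply Lemma 2.1 at scale $\tau$. ∎

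**Remark 2.3 (Duality).** Replacing $A(t)$ by $A(-t)^*$ interchanges (R1) with (R2), and (P1) with (P2). The adjoint family may be multivalued, which we allow. It may also be only weak$^*$ measurable. This is harmless, because the integral identities we use for it are adjoints of identities on $E$. Hence the estimates of Sections 2–4 have dual versions with the same proofs.

### 2.3. Variational solutions

By (2.3), for $h\le1$,
$$\langle A_h(t)x,x^*\rangle=\langle A_1(t)x,x^*\rangle-\int_h^1\langle Q_t(\sigma)x,Q_t(\sigma)^*x^*\rangle\frac{d\sigma}{\sigma^2}.\tag{2.8}$$
Suppose that $a+b>1$ and that $\|x\|_{a,t}$ and $\|x^*\|_{b,t}$ are finite. Then (2.8) has a limit as $h\downarrow0$, which we denote by $\langle A(t)x,x^*\rangle$. For $x\in D(A(t))$ this is the usual pairing, since $J_t(h)^*x^*\to x^*$.

For a compact interval $I$ let $\mathcal X^a(I)$ be the Banach space of all $u:I\to E$ with
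$$\|u\|_{C^a(I;E)}+\sup_{t\in I}\|u(t)\|_{a,t}<\infty.$$
Let $\mathcal X_*^b(I)$ be the corresponding space of $E^*$-valued functions.

We recall Young's theorem [Yo]. If $a+b>1$, the Riemann–Stieltjes integrals $\int_I\langle du,\varphi\rangle$ and $\int_I\langle u,d\varphi\rangle$ are bounded bilinear forms on $C^a(I;E)\times C^b(I;E^*)$. Their sum is the increment of $\langle u,\varphi\rangle$ over $I$.

**Definition 2.4.** A function $u:(s,T]\to E$ is a *variational solution of order $a$* if, for every compact interval $I\subset(s,T]$, we have $u\in\mathcal X^a(I)$ and
$$\int_I\langle du,\varphi\rangle=\int_I\langle A(r)u(r),\varphi(r)\rangle\,dr\qquad\text{for all }b\in(1-a,1),\ \varphi\in\mathcal X^b_*(I).\tag{2.9}$$
It solves (CP) if in addition $u(t)\to x$ as $t\downarrow s$.

If $u\in C^1((s,T];E)$ is a classical solution, then $Q_t(\sigma)u(t)=-\sigma J_t(\sigma)u'(t)$. Hence $u$ is a variational solution of every order $a<1$.

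## 3. Construction of the evolution family

The operators $A_h(t)$ are strongly measurable in $t$ and bounded by $(1+M)/h$. So $P_h$ is given by the Dyson series, and $\|P_h(t,s)\|\le e^{(1+M)(t-s)/h}$.

If $P^{(1)},P^{(2)}$ are generated by two such bounded families $A^{(1)},A^{(2)}$, then
$$P^{(1)}(t,s)-P^{(2)}(t,s)=\int_s^tP^{(1)}(t,r)(A^{(1)}(r)-A^{(2)}(r))P^{(2)}(r,s)\,dr\tag{3.1}$$
as a strong integral. Together with (2.3) this gives
$$\partial_hP_h(t,s)=h^{-2}\int_s^tP_h(t,r)Q_r(h)\,Q_r(h)P_h(r,s)\,dr.\tag{3.2}$$
The next result is the main step of the paper.

**Proposition 3.1.** *Assume (R1) and (R2). Let $0<a<\alpha$ and $0<b<\beta$ satisfy $\delta:=a+b-1>0$. There are $N,\omega_0>0$, depending only on $M,\phi,L,\alpha,\beta,a,b$, with the following property. If $T_0\le1$ and $\omega\le\omega_0$ on $(0,T_0]$, then for $0<h\le T_0$ and $0\le t-s\le T_0$,*
$$\|P_h(t,s)x\|_{a,t,h}\le N\|x\|_{a,s,h\vee(t-s)},\qquad\|P_h(t,s)^*x^*\|_{b,s,h}\le N\|x^*\|_{b,t,h\vee(t-s)}.\tag{3.3}$$

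*Proof.* We show by induction on $m\ge1$ that both inequalities hold whenever $h\le T_0$ and $t-s\le\min\{mh,T_0\}$. We write out the argument for the first one. The second is its dual, and the constants are chosen to serve both.

We use two further parameters $K\ge2$ and $\varepsilon\in(0,1/K]$. Implied constants do not depend on $N,K,\varepsilon,\omega_0$ or $m$.

*Step 1: the case $m=1$.* Let $t-s\le h$. From $P_h(t,s)x-x=\int_s^tP_h(t,r)A_h(r)x\,dr$ and Lemma 2.2,
$$\|P_h(t,s)x-x\|\lesssim(t-s)h^{a-1}\|x\|_{a,s,h}.\tag{3.4}$$
Lemma 2.2 also gives $\|Q_t(\sigma)x\|\lesssim\sigma^a\|x\|_{a,s,h}$ for $\sigma\ge h$. So (3.3) holds with some constant $N_0$.

Now assume the claim for $m$. Splitting an interval at its midpoint and using (2.6), we get (3.3) for $m+1$ with the worse constant $CN^2$. We have to improve this constant to $N$.

*Step 2: comparison with a frozen semigroup.* Let $\tau=t-r$ satisfy $h\le\tau\le\min\{(m+1)h,T_0\}$, and let $\|y\|_{a,r,\tau}\le1$. For $\kappa\in[h,\tau]$, the bounds with constant $CN^2$ apply to $P_\kappa$ on all subintervals of $[r,t]$. With (2.6) they give, for $r<\rho<t$,
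$$\|Q_\rho(\kappa)P_\kappa(\rho,r)y\|\lesssim N^2\kappa^a\Big(\frac\tau{\rho-r}\Big)^a,\qquad\|P_\kappa(t,\rho)Q_\rho(\kappa)\|\lesssim N^2\Big(\frac\kappa{t-\rho}\Big)^b.$$
Since $a,b<1$, both singularities are integrable, and (3.2) yields
$$\|\partial_\kappa P_\kappa(t,r)y\|\lesssim N^4\kappa^{\delta-1}\tau^{a-\delta}.\tag{3.5}$$
Put $k=h\vee\varepsilon\tau$. Either $k=h$ or $k=\varepsilon\tau$. In both cases
$$\|(P_h(t,r)-P_k(t,r))y\|\lesssim N^4\varepsilon^\delta\tau^a.$$

Let $z=e^{\tau A_k(r)}y$. By (3.1),
$$P_k(t,r)y-z=\frac1k\int_r^tP_k(t,\rho)(J_\rho(k)-J_r(k))e^{(\rho-r)A_k(r)}y\,d\rho.$$
Here $\|P_k(t,\rho)\|\le e^{(1+M)/\varepsilon}$. Also $\|e^{(\rho-r)A_k(r)}y\|_{a,r,\tau}\lesssim1$, because the semigroup is bounded and commutes with $Q_r$. Lemma 2.2 therefore gives
$$\|P_h(t,r)y-z\|\lesssim(N^4\varepsilon^\delta+C_\varepsilon\omega_0^\vartheta)\tau^a,$$
where $C_\varepsilon$ depends only on $\varepsilon$ and $M$. We will choose the parameters so that
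$$N^4\varepsilon^\delta+C_\varepsilon\omega_0^\vartheta+(K\omega_0)^\vartheta\le1/K.\tag{3.6}$$

*Step 3: smoothing over one interval.* Let $h\vee(\tau/K)\le\sigma\le\tau$. Then $k\le\sigma$, so (2.5) and Lemma 2.2 give
$$\|Q_t(\sigma)z\|\le\|Q_r(\sigma)z\|+\|(J_t(\sigma)-J_r(\sigma))z\|\lesssim\big(\sigma/\tau+(K\omega_0)^\vartheta\big)\tau^a.$$
For $\sigma\ge\tau$, Lemma 2.2 gives $\|Q_t(\sigma)z\|\lesssim\sigma^a$. Combining this with Step 2 and (3.6), we obtain for every $y\in E$,
$$\sigma^{-a}\|Q_t(\sigma)P_h(t,r)y\|\le C_1\min\{1,\sigma/\tau\}^{1-a}\|y\|_{a,r,\tau},\qquad\sigma\ge h\vee(\tau/K).\tag{3.7}$$
The constant $C_1$ does not depend on $N,K,\varepsilon,\omega_0$ or $m$.

*Step 4: closing the induction.* Let $\ell=t-s$ satisfy $h<\ell\le\min\{(m+1)h,T_0\}$. For $\sigma\ge h\vee(\ell/K)$, (3.7) with $r=s$ gives
$$\sigma^{-a}\|Q_t(\sigma)P_h(t,s)x\|\le C_1\|x\|_{a,s,\ell}.$$
For $h\le\sigma<\ell/K$ take $r=t-K\sigma/2$. Then $t-r\ge h$ and $\ell/2\le r-s\le mh$. Apply (3.7) on $[r,t]$, and then the induction hypothesis on $[s,r]$ together with (2.6). This gives
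$$\sigma^{-a}\|Q_t(\sigma)P_h(t,s)x\|\le C_1(2/K)^{1-a}\|P_h(r,s)x\|_{a,r,h}\le C_2K^{a-1}N\|x\|_{a,s,\ell},$$
where $C_2$ is again independent of the parameters.

Now fix $N=\max\{N_0,C_1\}$, and $K$ such that $C_2K^{a-1}\le1$. Then choose $\varepsilon$, and finally $\omega_0$, so that (3.6) holds. None of these choices depends on $m$, and (3.3) follows for $m+1$. ∎

**Theorem 3.2.** *Assume (R). The limit $P(t,s)=\lim_{h\downarrow0}P_h(t,s)$ exists in operator norm and satisfies (1.1). For all $a\in(0,\alpha)$ and $b\in(0,\beta)$, it is a parabolic evolution family of type $(a,b)$, and for $0<t-s\le T$,*
$$\begin{aligned}\|P(t,s)x\|_{a,t}+(t-s)^{-a}\|P(t,s)x-x\|&\lesssim\min\{\|x\|_{a,s},\,(t-s)^{-a}\|x\|\},\\ \|P(t,s)^*x^*\|_{b,s}+(t-s)^{-b}\|P(t,s)^*x^*-x^*\|&\lesssim\min\{\|x^*\|_{b,t},\,(t-s)^{-b}\|x^*\|\}.\end{aligned}\tag{3.8}$$
*If $x\in\overline{D(A(r))}$, then $P(t,s)x\to x$ as $s,t\to r$.*

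*Proof.* Write $\tau=t-s$. First let $\delta=a+b-1>0$, and use (R3) to choose $T_0$ as in Proposition 3.1. For $h\le\tau\le T_0$, estimate (3.5) reads
$$\|\partial_hP_h(t,s)x\|\lesssim h^{\delta-1}\tau^{a-\delta}\|x\|_{a,s,\tau}\lesssim h^{\delta-1}\tau^{-\delta}\|x\|.$$
This proves the convergence and (1.1) for $\tau\le T_0$. Integrating up to $h=\tau$, and using (3.3) and (3.4), we also get
$$\|P_h(t,s)x\|_{a,t,h}+\tau^{-a}\|P_h(t,s)x-x\|\lesssim\|x\|_{a,s,h\vee\tau},\qquad 0<h\le T_0.\tag{3.9}$$
In particular the $P_h(t,s)$ are uniformly bounded. All these statements extend to $\tau\le T$ by splitting $[s,t]$ into pieces with lengths in $[T_0/2,T_0]$.

Letting $h\downarrow0$ gives the evolution property and the first line of (3.8) for every $a\in(1-\beta,\alpha)$. For smaller exponents, the bound by $\tau^{-a}\|x\|$ follows at once, since $P$ is bounded. The bound by $\|x\|_{a,s}$ follows from Lemma 2.1, applied to $Y=Q_t(k)P(t,s)$ at scale $k$ and to $Y=P(t,s)-I$ at scale $\tau$. The second line of (3.8) is dual. Conditions (P1) and (P2) follow from (3.8) and the evolution property.

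For (P3) let $k=\varepsilon\tau$ and $r\in[s,t]$. By (1.1), (3.1) and (2.4),
$$\|P(t,s)-e^{\tau A(r)}\|\lesssim\varepsilon^\delta+\|P_k(t,s)-e^{\tau A_k(r)}\|+\varepsilon\lesssim\varepsilon^\delta+C_\varepsilon\omega(\varepsilon\tau).$$
Let $\tau\downarrow0$ and then $\varepsilon\downarrow0$.

Finally let $|s-r|\le k$ and $\tau\le k$. By (2.2), $\|Q_s(\sigma)x\|\lesssim\|Q_r(k)x\|+\omega(k)\|x\|$ for $\sigma\le k$. So (3.9) gives, for $a\in(1-\beta,\alpha)$,
$$\|P(t,s)x-x\|\lesssim\|Q_r(k)x\|+\omega(k)\|x\|+(\tau/k)^a\|x\|.$$
For $x\in\overline{D(A(r))}$ we have $Q_r(k)x\to0$ as $k\downarrow0$, and the last assertion follows. ∎

By (P1) and (P2), $P$ is norm continuous on $\{s<t\}$. Hence it is strongly continuous on $\{s\le t\}$ if all domains are dense.

**Proposition 3.3.** *Assume (R).*

1. *For $x\in E$, $P(\cdot,s)x$ is a variational solution of every order $a<\alpha$.*
2. *If $u$ is a variational solution of order $a>1-\beta$ on $(s,T]$, then $u(t)=P(t,r)u(r)$ for $s<r<t\le T$. If $u$ solves (CP), then $u=P(\cdot,s)x$.*

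*Proof.* (1) We may assume $a>1-\beta$. Let $u_h=P_h(\cdot,s)x$ and $u=P(\cdot,s)x$, and let $I$ and $\varphi$ be as in (2.9). Then
$$\int_I\langle du_h,\varphi\rangle=\int_I\langle A_h(r)u_h(r),\varphi(r)\rangle\,dr.$$
By (3.9), $\|u_h\|_{C^a(I;E)}$ and $\sup_I\|u_h(r)\|_{a,r,h}$ are bounded uniformly in $h$. Moreover, $u_h\to u$ uniformly on $I$. So $u\in\mathcal X^a(I)$, and $u_h\to u$ in $C^{a'}(I;E)$ for every $a'<a$.

The left side therefore converges by Young's theorem. The right side converges by (2.8) and dominated convergence, with majorant $C\sigma^{a+b-2}$.

(2) Choose $b$ with $\max\{1-a,1-\alpha\}<b<\beta$, and let $\varphi(r)=P(t,r)^*x^*$. Let $I\subset(s,t)$ be a compact interval. The dual of (1) shows that $\varphi\in\mathcal X_*^b(I)$ and
$$\int_I\langle u,d\varphi\rangle=-\int_I\langle A(r)u(r),\varphi(r)\rangle\,dr.$$
Adding (2.9), we see that $P(t,r)u(r)$ is constant for $r\in(s,t)$. By (3.8) it tends to $u(t)$ as $r\uparrow t$. If $u$ solves (CP), it tends to $P(t,s)x$ as $r\downarrow s$. ∎

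## 4. Necessity of the resolvent conditions

**Proposition 4.1.** *Suppose that $(A(t))$ has a parabolic evolution family $P$ of type $(a,b)$. Then (R3) holds, and (R1) and (R2) hold for all $\alpha<a$ and $\beta<b$.*

*Proof.* By (P3), $\|e^{\tau A(t)}-e^{\tau A(s)}\|\le2\omega_P(\tau)$ if $|t-s|\le\tau$. For $|t-s|\le h$ and $\rho>0$, subdivision gives
$$\|e^{\rho hA(t)}-e^{\rho hA(s)}\|\lesssim\min\{1,(1+\rho^{-1})\omega_P(\rho h)\}.$$
Since $J_t(h)=\int_0^\infty e^{-\rho}e^{\rho hA(t)}d\rho$, (R3) follows by dominated convergence.

By duality it remains to prove (R1). The idea is to approximate an element of $E^s_\alpha$ by a sum of orbits started before time $s$. Fix $0\le t-s\le h\le1$. Let $\varepsilon,\kappa_0\in(0,\frac12]$, put $\kappa_j=2^{-j}\kappa_0$, and set
$$|\!|\!|x|\!|\!|=\kappa_0^{-\alpha}\|x\|+\|x\|_{\alpha,s}.$$
Suppose that $\|v_j\|\le c_1\kappa_j^\alpha$ and $\|Q_s(\sigma)v_j\|\le c_2(\sigma/\kappa_j)^p\kappa_j^\alpha$ for all $j\ge0$ and $\sigma>0$, where $p>\alpha$ and $c_1\lesssim c_2$. Then (2.7) gives
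$$\Big|\!\Big|\!\Big|\sum_jv_j\Big|\!\Big|\!\Big|\lesssim c_1^{1-\alpha/p}c_2^{\alpha/p}.\tag{4.1}$$

Let $|\!|\!|x|\!|\!|\le1$. By (2.3), $x=\sum_{j\ge0}x_j$ with $x_j=J_s(\kappa_j)w_j$, where $w_0=x$ and $w_j=\frac12Q_s(2\kappa_j)x$ for $j\ge1$. Note that $\|w_j\|\lesssim\kappa_j^\alpha$. Put
$$z_j=e^{\varepsilon\kappa_jA(s)}x_j,\qquad y_j=P(s,s-\varepsilon\kappa_j)x_j,\qquad y=\sum_jy_j.$$
We apply (4.1) twice.

- For $v_j=x_j-z_j$, (2.2) and (2.4) allow $c_1=C\varepsilon$, $c_2=C$ and $p=1$.
- For $v_j=z_j-y_j$, (P1) and (P3) allow $c_1=C\omega_P(\kappa_0)$, $c_2=C\varepsilon^{-a}$ and $p=a$.

Thus
$$|\!|\!|x-y|\!|\!|\lesssim\varepsilon^{1-\alpha}+\varepsilon^{-\alpha}\omega_P(\kappa_0)^{1-\alpha/a}.$$
Fix $\varepsilon$ and then $\kappa_0$, independently of $s,t,h$ and $x$, so that $|\!|\!|x-y|\!|\!|\le\frac12$.

If $h\le\varepsilon\kappa_j$ and $r=s-\varepsilon\kappa_j$, then by (P1),
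$$\|Q_t(h)P(s,r)\|\lesssim\|Q_t(h)P(t,r)\|+\|P(t,r)-P(s,r)\|\lesssim(h/\varepsilon\kappa_j)^a.$$
So (2.7) gives $\|Q_t(h)y\|\le Ch^\alpha$. The finite number $\Lambda=\sup\{\|Q_t(h)x\|:|\!|\!|x|\!|\!|\le1\}$ therefore satisfies $\Lambda\le Ch^\alpha+\Lambda/2$. Hence $\Lambda\le2Ch^\alpha$. Since $|\!|\!|J_s(\sigma)v|\!|\!|\le C\sigma^{-\alpha}\|v\|$ for $\sigma\le1$, (R1) follows. ∎

*Proof of Theorem 1.2.* Proposition 4.1 gives (1)⇒(2). Theorem 3.2 and Proposition 3.3 give (2)⇒(1) and all further assertions except the uniqueness of $P$.

Let $\widetilde P$ be any family as in (1), and let $P$ be the limit of the $P_h$. By Proposition 4.1, (R) holds with some $\beta>1-a$. Proposition 3.3 then gives $\widetilde P(t,s)=P(t,r)\widetilde P(r,s)$ for $s<r<t$. Consequently
$$\widetilde P(t,s)-P(t,s)=P(t,r)(\widetilde P(r,s)-P(r,s)).$$
By (P3) the right side tends to zero as $r\downarrow s$. ∎

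## 5. Deterministic and stochastic convolutions

In this section and the next we assume (R) and work on $[0,T]$. Let $(\Omega,\mathcal F,\mathbb P)$ be a complete probability space with a filtration $(\mathcal F_t)$, with respect to which $W_H$ is a cylindrical Brownian motion. Let $E$ be a UMD space with type 2, and let $\gamma(H,E)$ denote the $\gamma$-radonifying operators. For progressively measurable $\Phi$ and $1<p<\infty$ one has [NVW, Corollary 3.10]
$$\mathbb E\Big\|\int_0^T\Phi\,dW_H\Big\|^p\lesssim\mathbb E\Big(\int_0^T\|\Phi(s)\|_{\gamma(H,E)}^2ds\Big)^{p/2}.\tag{5.1}$$

Put $P^0=P$, and for $0<\theta<\beta$ and $s<t$ define
$$P^\theta(t,s)=\frac{\sin\pi\theta}\pi\int_0^\infty\sigma^{-\theta-1}P(t,s)Q_s(\sigma)\,d\sigma.$$
By (3.8) with $b\in(\theta,\beta)$, the integral converges and $\|P^\theta(t,s)\|\lesssim(t-s)^{-\theta}$. It is strongly measurable in $(t,s)$, and $P(t,r)P^\theta(r,s)=P^\theta(t,s)$. For densely defined operators, Balakrishnan's formula shows that $P^\theta(t,s)$ is the bounded extension of $P(t,s)(-A(s))^\theta$.

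We use the factorization method of Da Prato, Kwapień and Zabczyk [DKZ], as adapted to evolution families in [Ve].

**Lemma 5.1.** *Let $0<\eta<\alpha$ and $\eta+\frac1p<\kappa<1$. Then $R_\kappa f(t)=\int_0^t(t-r)^{\kappa-1}P(t,r)f(r)\,dr$ defines a bounded operator from $L^p(0,T;E)$ into $\mathcal X^\eta([0,T])$.*

*Proof.* By (3.8), $\|R_\kappa f(t)\|_{\eta,t}\lesssim\int_0^t(t-r)^{\kappa-1-\eta}\|f(r)\|\,dr$. For $r<s<t$, (3.8) also gives
$$\|(t-r)^{\kappa-1}P(t,r)-(s-r)^{\kappa-1}P(s,r)\|\lesssim(t-s)^\eta(s-r)^{\kappa-1-\eta}.$$
The integral over $(s,t)$ is at most $C(t-s)^{\kappa-1/p}\|f\|_{L^p}$. Since $r^{\kappa-1-\eta}\in L^{p'}(0,T)$, Hölder's inequality completes the proof. ∎

**Proposition 5.2.** *Let $0\le\theta<\beta$, $0<\eta<\alpha$ and $2<p<\infty$.*

1. *If $\eta+\frac1p<1-\theta$, then $\big\|\int_0^\cdot P^\theta(\cdot,s)f(s)\,ds\big\|_{\mathcal X^\eta([0,T])}\lesssim\|f\|_{L^p(0,T;E)}$.*
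2. *If $\eta+\frac1p<\frac12-\theta$ and $\Phi$ is progressively measurable, then the stochastic convolution has a version with*
$$\mathbb E\Big\|\int_0^\cdot P^\theta(\cdot,s)\Phi(s)\,dW_H(s)\Big\|^p_{\mathcal X^\eta([0,T])}\lesssim\mathbb E\int_0^T\|\Phi(s)\|^p_{\gamma(H,E)}ds.$$

*Proof.* For (2) choose $\kappa$ with $\eta+\frac1p<\kappa<\frac12-\theta$. Let $\zeta$ be a jointly measurable version of
$$\zeta(r)=\int_0^r(r-s)^{-\kappa}P^\theta(r,s)\Phi(s)\,dW_H(s).$$
Since $2(\kappa+\theta)<1$, (5.1) and Young's convolution inequality give $\|\zeta\|_{L^p(\Omega\times(0,T);E)}\lesssim\|\Phi\|_{L^p(\Omega\times(0,T);\gamma(H,E))}$. We have $\int_s^t(t-r)^{\kappa-1}(r-s)^{-\kappa}dr=\pi/\sin\pi\kappa$. By the stochastic Fubini theorem, the convolution at time $t$ therefore equals $\frac{\sin\pi\kappa}\pi R_\kappa\zeta(t)$ almost surely. Now apply Lemma 5.1.

The proof of (1) is the same, with $\kappa<1-\theta$ and the ordinary Fubini theorem. ∎

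For Hilbert spaces we can reach the order $\frac12$. Put $Z_s(\kappa)=J_s(\kappa)Q_s(\kappa)$ and consider the square function estimate
$$\sup_s\int_0^\infty\|Z_s(\kappa)x\|^2\frac{d\kappa}\kappa\lesssim\|x\|^2.\tag{5.2}$$
By [Mc] it holds if the operators $-A(s)$ have a uniformly bounded $H^\infty$-calculus, as assumed in [Ve]. In particular it holds for operators associated with uniformly sectorial coercive forms.

**Theorem 5.3.** *Let $E$ and $G$ be Hilbert spaces. Assume (5.2), and (R) with $\alpha>\frac12$. Let $\Gamma(t)$ be closed operators from $E$ to $G$ such that $\Gamma(t)J_t(\sigma)$ is strongly measurable in $t$ and has norm at most $C\sigma^{-1/2}$ for $\sigma>0$. Then for progressively measurable $\Phi$,*
$$\mathbb E\int_0^T\Big\|\Gamma(t)\int_0^tP(t,s)\Phi(s)\,dW_H(s)\Big\|^2dt\lesssim\mathbb E\int_0^T\|\Phi(s)\|_{\gamma(H,E)}^2ds.$$
*For densely defined operators one may take $\Gamma(t)=(-A(t))^{1/2}$.*

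*Proof.* Fix $a\in(\frac12,\alpha)$ and $b\in(0,\beta)$. For $y\in E^t_a$, (2.3) gives $y=\int_0^\infty Z_t(\sigma)y\,d\sigma/\sigma$. Hence for every $k>0$,
$$\|\Gamma(t)y\|\lesssim\int_0^\infty\sigma^{-3/2}\|Q_t(\sigma)y\|\,d\sigma\lesssim k^{-1/2}\|y\|+k^{a-1/2}\|y\|_{a,t}.$$
Let $\tau=t-s$. We apply this to $y=P(t,s)Z_s(\kappa)x$ with $k=\kappa\vee\tau$ and use (3.8). If $\kappa\le\tau$, we first split $P(t,s)$ at the midpoint. The result is
$$\tau^{1/2}\|\Gamma(t)P(t,s)Z_s(\kappa)\|\lesssim\min\{(\tau/\kappa)^{1/2},(\kappa/\tau)^b\}.$$
By (2.3), $6\int_\varepsilon^\infty Z_s(\kappa)^2\,d\kappa/\kappa=I-3Q_s(\varepsilon)^2+2Q_s(\varepsilon)^3$. Since $P(t,s)Q_s(\varepsilon)\to0$ as $\varepsilon\downarrow0$, it follows that
$$\tau^{1/2}\|\Gamma(t)P(t,s)x\|\lesssim\int_0^\infty\min\{(\tau/\kappa)^{1/2},(\kappa/\tau)^b\}\|Z_s(\kappa)x\|\frac{d\kappa}\kappa.$$
Young's inequality on the multiplicative group and (5.2) give $\int_s^T\|\Gamma(t)P(t,s)x\|^2dt\lesssim\|x\|^2$. Sum over $x=\Phi(s)h_n$, where $(h_n)$ is an orthonormal basis of $H$. The Itô isometry and the closedness of $\Gamma(t)$ finish the proof. ∎

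## 6. Existence, uniqueness and regularity

We allow coefficients with values in extrapolation spaces. Thus we consider (SE) with $F$ and $B$ replaced by $(-A(t))^{\theta_F}F$ and $(-A(t))^{\theta_B}B$. The hypotheses are as follows.

**(H1)** We have $\theta_F,\theta_B\in[0,\beta)$, $\eta\in(0,\alpha)$, $p\in(2,\infty)$ and $\eta+\frac1p<\min\{1-\theta_F,\frac12-\theta_B\}$.

**(H2)** $X\hookrightarrow E$ is a Banach space such that $\mathcal X^\eta([0,T])\hookrightarrow C([0,T];X)$.

**(H3)** The maps $F:[0,T]\times\Omega\times X\to E$ and $B:[0,T]\times\Omega\times X\to\gamma(H,E)$ are strongly progressively measurable for each $x\in X$. They are Lipschitz and of linear growth in $x$, uniformly on $[0,T]\times\Omega$.

Hypothesis (H2) always holds for $X=E$. If $E_\eta^t\hookrightarrow Y\hookrightarrow E$ uniformly in $t$, it also holds for $X=(E,Y)_{\chi,q}$ with $0<\chi<1$. In that case the interpolation inequality gives $\mathcal X^\eta([0,T])\hookrightarrow C^{(1-\chi)\eta}([0,T];X)$.

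A *mild solution* is an adapted $U\in L^p(\Omega;C([0,T];X))$ such that for every $t$, almost surely,
$$U(t)=P(t,0)u_0+\int_0^tP^{\theta_F}(t,s)F(s,U(s))\,ds+\int_0^tP^{\theta_B}(t,s)B(s,U(s))\,dW_H(s).\tag{6.1}$$

**Theorem 6.1.** *Assume (S), (R) and (H1)–(H3).*

1. *For $u_0\in L^p(\Omega,\mathcal F_0;E^0_\eta)$ there is a unique mild solution, and*
$$\mathbb E\|U\|^p_{\mathcal X^\eta([0,T])}\lesssim1+\mathbb E\|u_0\|^p_{\eta,0}.$$
2. *If $X=E$ and $u_0\in L^p(\Omega,\mathcal F_0;\overline{D(A(0))})$, there is a unique mild solution, and*
$$\mathbb E\|U-P(\cdot,0)u_0\|^p_{\mathcal X^\eta([0,T])}\lesssim1+\mathbb E\|u_0\|^p.$$

*Proof.* By Theorem 3.2, the map $x\mapsto P(\cdot,0)x$ is bounded from $E_\eta^0$ into $\mathcal X^\eta([0,T])$, and from $\overline{D(A(0))}$ into $C([0,T];E)$. Let $\mathcal L(U)$ be the right side of (6.1). By Proposition 5.2 and (H2), $\mathcal L$ maps the adapted processes in $L^p(\Omega;C([0,T];X))$ into themselves.

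Applying the same proposition to integrands cut off at time $t$, we get
$$\mathbb E\sup_{r\le t}\|\mathcal L(U)(r)-\mathcal L(V)(r)\|_X^p\le C\int_0^t\mathbb E\|U(r)-V(r)\|_X^p\,dr.$$
So $\mathcal L^n$ has Lipschitz constant at most $((CT)^n/n!)^{1/p}$, and $\mathcal L$ has a unique fixed point. Linear growth and Gronwall's lemma bound its norm in terms of $u_0$. Another application of Proposition 5.2 gives the two estimates. ∎

Under (AT2) we have $\alpha=1$ and $\beta=\mu$. The restrictions $\theta_F,\theta_B<\mu$ are then those of [Ve].

## 7. Examples

*Proof of Corollary 1.3.* Let $|t-s|\le h\le\sigma\le1$ and $\Delta=J_t(\sigma)-J_s(\sigma)$. By (2.2), the left sides of (R1) and (R2) are at most $Ch/\sigma+\|Q_t(h)\Delta\|$ and $Ch/\sigma+\|\Delta Q_s(h)\|$, respectively.

(1) Since $Q_t(\sigma)=\sigma(\sigma-A(t)^{-1})^{-1}$, we have
$$\Delta=\sigma^{-1}Q_t(\sigma)(A(s)^{-1}-A(t)^{-1})Q_s(\sigma).$$
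Resolvents at the same time commute. Hence $\|Q_t(h)\Delta\|\lesssim h^{\mu+\nu}\sigma^{\rho-1}\le(h/\sigma)^{\mu+\nu}$, and likewise $\|\Delta Q_s(h)\|\lesssim(h/\sigma)^{\mu+\rho}$. Also $\omega(h)\lesssim h^{\mu+\nu+\rho-1}$. The stated exponents satisfy $\alpha+\beta>1$.

(2) Here $\|\Delta\|\le L(h/\sigma)^\mu\sigma^{\mu+\rho-1}$, which gives all three conditions. ∎

**Example 7.1 (Moving boundary conditions and moving domains).** Let $O\subset\mathbb R^d$ be a bounded Lipschitz domain and let $\gamma\in(\frac12,1]$. For $t\in[0,T]$, let $\Psi_t$ be uniformly bi-Lipschitz maps of $O$ onto itself with
$$\|\Psi_t-\Psi_s\|_{W^{1,\infty}}\le C|t-s|^\gamma.$$
Let $V$ be any closed subspace of $W^{1,2}(O;\mathbb C^n)$, and put $V_t=\{v\circ\Psi_t^{-1}:v\in V\}$. Let $c(t,x)$ be bounded coefficients on $\mathbb C^{nd}$ such that, for some $c_0>0$,
$$\operatorname{Re}c(t,x)\xi\cdot\bar\xi\ge c_0|\xi|^2,\qquad|c(t,x)-c(s,y)|\le C(|t-s|^\gamma+|x-y|).$$
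Define $A(t)=\operatorname{div}(c(t,\cdot)\nabla)-1$ by letting $u=J_t(\sigma)f\in V_t$ be the solution of
$$\mathfrak q_t(u,v):=\int_O(1+\sigma)u\cdot\bar v+\sigma\,c(t,x)\nabla u\cdot\overline{\nabla v}\,dx=\int_Of\cdot\bar v\,dx\qquad\text{for all }v\in V_t.$$
If $V$ consists of the functions vanishing on a part $D$ of $\partial O$, this is a mixed problem with moving Dirichlet part $\Psi_t(D)$. If $V=W_0^{1,2}(S;\mathbb C^n)$ with $S\subset O$, it is the Dirichlet problem on the moving domain $\Psi_t(S)$, and $A(t)$ is in general multivalued.

Let $1<q<\infty$. Assume that the frozen problems satisfy the resolvent bound in (S) on $L^q$, and that uniformly in $t$,
$$\|\nabla J_t(\sigma)\|_{L^q\to L^q}+\|\nabla J_t(\sigma)^*\|_{L^{q'}\to L^{q'}}\lesssim\sigma^{-1/2},\qquad\sigma\le1.\tag{7.1}$$
For $q=2$ these assumptions always hold, by the Lax–Milgram lemma.

*Then (S) and (R) hold on $E=L^q(O;\mathbb C^n)$ with $\alpha=\beta=\gamma$.*

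Consequently Theorem 6.1 applies for $q\ge2$. In the real scalar case it covers the Lipschitz Nemytskii coefficients of [Ve, Section 8], when the square root of the noise covariance maps $L^2$ into $L^\infty$. For $q=2$, Theorem 5.3 with $\Gamma=\nabla$ shows that stochastic convolutions belong to $L^2(\Omega\times(0,T);W^{1,2})$.

**Remark 7.2.** The conditions of Kato–Tanabe and Acquistapace–Terreni fail already in a simple case. Take $O=(-1,1)$, $c=1$, $q=2$ and
$$V_t=\{v\in W_0^{1,2}(O):v(\xi(t))=0\},$$
where $\xi\in C^\gamma$ is nonconstant and $|\xi|\le\frac12$. Here $\Psi_t$ can be chosen piecewise linear.

For nonzero $f\ge0$ supported in $(-1,-\frac12)$, the number $\langle A(t)^{-1}f,f\rangle$ is a smooth function of $\xi(t)$ with nonvanishing derivative. So the Kato–Tanabe conditions force $\xi\in C^1$, and (AT2) forces $\xi\in C^\mu$.

Moreover, (AT2) implies $D(A(s))\subset(E,D(A(t)))_{\nu,\infty}$. For $\nu>\frac14$ the elements of this space vanish at $\xi(t)$, so we must have $\nu\le\frac14$. Thus (AT2) requires a Hölder exponent larger than $\frac34$.

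*Proof of Example 7.1.* Put $\Theta=\Psi_t\circ\Psi_s^{-1}$ and $\epsilon=|t-s|^\gamma$, so that $\|\Theta-\mathrm{id}\|_{W^{1,\infty}}\lesssim\epsilon$. Let $v\in W^{1,r}(O)$ with $1<r<\infty$, and extend it to $\mathbb R^d$. Outside a null set, $|v(x)-v(y)|\lesssim|x-y|(g(x)+g(y))$, where $g$ is the Hardy–Littlewood maximal function of $|\nabla v|$. Therefore
$$\|v-v\circ\Theta^{\pm1}\|_r\lesssim\epsilon\|v\|_{W^{1,r}}.\tag{7.2}$$

Let $\sigma\le1$ and let $f_1,f_2$ be bounded. Put $u=J_s(\sigma)f_1$ and $w=J_t(\sigma)^*f_2$. Then $u\circ\Theta^{-1}\in V_t$ and $w\circ\Theta\in V_s$. Testing the two equations with these functions gives
$$\begin{aligned}((J_t(\sigma)-J_s(\sigma))f_1,f_2)={}&(f_1,w-w\circ\Theta)+(u\circ\Theta^{-1}-u,f_2)\\&+\mathfrak q_s(u,w\circ\Theta)-\mathfrak q_t(u\circ\Theta^{-1},w).\end{aligned}$$
By (7.1) and (7.2), the first two terms are at most $C\epsilon\sigma^{-1/2}\|f_1\|_q\|f_2\|_{q'}$.

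In the last term substitute $y=\Theta(x)$. It becomes a form in $(u,w\circ\Theta)$ whose coefficients differ from those of $\mathfrak q_s$ by $O(\epsilon)$. Hence the second line is at most
$$C\epsilon(\|u\|_q\|w\|_{q'}+\sigma\|\nabla u\|_q\|\nabla w\|_{q'})\lesssim\epsilon\|f_1\|_q\|f_2\|_{q'}.$$
We conclude that $\|J_t(\sigma)-J_s(\sigma)\|\lesssim|t-s|^\gamma\sigma^{-1/2}$. In particular the resolvents are continuous in $t$. Now apply Corollary 1.3(2) with $\mu=\gamma$ and $\rho=\frac12$. ∎

Our last example shows that the hypotheses are sharp. Its first part rests on Young's lacunary counterexample [Yo], and its second part on the Markus–Yamabe matrix [MY].

**Example 7.3.** Let $E=\ell^2(\mathbb C^2)$. In each of the following cases there are densely defined operators satisfying (S), and $x\in D(A(0))$, such that (CP) has no variational solution of any order on $(0,2\pi]$. In particular it has no classical solution.

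1. Conditions (R1)–(R3) hold with any prescribed $\alpha,\beta\in(0,1)$ such that $\alpha+\beta=1$. For $\alpha=\beta=\frac12$ the operators even satisfy
$$\|R(\lambda,A(t))-R(\lambda,A(s))\|\lesssim|t-s|^{1/2}\lambda^{-1},\qquad\lambda>0.$$
2. Conditions (R1) and (R2) hold with $\alpha=\beta=1$, and the inequality in (AT2) holds whenever $\mu+\nu=1$.

*Proof.* In both cases $A(t)=\bigoplus_nA_n(t)$ with smooth $2\times2$ blocks. Testing (2.9) with constants supported in one block shows that the components of a solution satisfy $u_n'=A_n(t)u_n$. So it suffices to make the sequence $(u_n(2\pi))$ unbounded.

(1) First let $\alpha\ge\beta$. The functions
$$p_n(t)=\sum_{j=1}^n2^{-j\alpha}\cos2^jt,\qquad q_n(t)=\sum_{j=1}^n2^{-j\beta}\sin2^jt$$
are bounded in $C^\alpha$ and $C^\beta$ respectively, and $\int_0^{2\pi}q_np_n'\,dt=-n\pi$. With $\Lambda_n\ge1$ to be chosen, let
$$G_n=\begin{pmatrix}1&-q_n\\p_n&1-p_nq_n\end{pmatrix},\qquad\Pi_n=G_n\begin{pmatrix}1&0\\0&0\end{pmatrix}G_n^{-1},\qquad A_n=-I-\Lambda_n(I-\Pi_n).$$
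Since $\det G_n=1$, the matrices $G_n^{\pm1}$ are uniformly bounded. So (S) holds for every choice of $\Lambda_n$.

On the $n$-th block,
$$J_t(\sigma)=\frac{\Pi_n(t)}{1+\sigma}+\frac{I-\Pi_n(t)}{1+\sigma+\sigma\Lambda_n}.$$
Thus $\Delta=J_t(\sigma)-J_s(\sigma)$ equals $\Pi_n(t)-\Pi_n(s)$ times a number in $[0,1]$, and $\|\Delta\|\lesssim|t-s|^\beta$. This gives (R2) and (R3).

The range of $\Pi_n$ is spanned by $(1,p_n)$. Hence $\|(I-\Pi_n(t))\Pi_n(s)\|\lesssim|t-s|^\alpha$. It follows that $\|Q_t(h)\Delta\|\lesssim h+|t-s|^\alpha$, which gives (R1). All these bounds are independent of $\Lambda_n$.

The function $v=G_n^{-1}u_n$ solves
$$v'=-v-\Lambda_n(0,v_2)-G_n^{-1}G_n'v,$$
and the upper left entry of $G_n^{-1}G_n'$ is $q_np_n'$. Take $v(0)=(1,0)$ and fix $n$. By Gronwall's lemma, $v$ is bounded on $[0,2\pi]$ uniformly in $\Lambda_n$. The second equation then gives $v_2=O(\Lambda_n^{-1})$. Hence $v_1(2\pi)\to e^{(n-2)\pi}$ as $\Lambda_n\to\infty$.

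Choose $\Lambda_n$ so that $|v_1(2\pi)|\ge\frac12e^{(n-2)\pi}$, and let $x_n=e^{-n}(1,p_n(0))$. Then $A(0)x=-x$, while $|u_n(2\pi)|\to\infty$.

If $\alpha<\beta$, exchange the two exponents, replace $q_n$ by $-q_n$, and transpose the matrices $A_n$. Transposition interchanges (R1) and (R2), since the bounds above are symmetric in $s$ and $t$. It also reverses the sign of the term $q_np_n'$, so the same argument applies.

(2) Let $A_n(t)=nY(nt)$, where
$$Y(t)=\begin{pmatrix}-1+\frac32\cos^2t&1-\frac32\cos t\sin t\\-1-\frac32\cos t\sin t&-1+\frac32\sin^2t\end{pmatrix}.$$
The matrices $Y(t)$ are orthogonally similar to each other and have the eigenvalues $(-1\pm i\sqrt7)/4$. Hence (S) holds.

On the $n$-th block, $\|Q_t(h)\|\lesssim nh$ and $\|J_s(\sigma)\|\lesssim(n\sigma)^{-1}$. This gives (R1) and (R2) with $\alpha=\beta=1$. For $\mu+\nu=1$, the left side of (AT2) is bounded on this block by
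$$C\,\frac n{n+|\lambda|}\cdot\frac{(n|t-s|)^\mu}n\le C|t-s|^\mu(1+|\lambda|)^{-\nu}.$$
Finally, $x_n=n^{-2}(-1,0)$ defines an element of $D(A(0))$. The corresponding components $u_n(t)=n^{-2}e^{nt/2}(-\cos nt,\sin nt)$ are unbounded in $n$ for every $t>0$. ∎
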